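\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\B{\mathcal B}
\def\V{\mathcal V}
\def\Z{\mathcal Z}
\def\P{\mathcal P}
\def\e{\mathbf e}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\h{\widetilde H}

\begin{document}

\title[Regularity of symbolic powers of monomial ideals]{Regularity of sequentially Cohen--Macaulay symbolic powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal with infinitely many sequentially Cohen--Macaulay symbolic powers. We prove that $\reg(I^{(t)})$ is eventually linear in $t$, with slope a weighted circumference of $I$. If the primary components of $I$ are powers of its minimal primes, we give a closed formula for $\reg(I^{(t)})$ for every $t\geqslant1$. The formula of Minh and Trung for matroids is the unmixed squarefree case.
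\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a nonzero proper monomial ideal of $S=K[x_1,\ldots,x_n]$, where $K$ is a field. The regularity of $I^t$ is linear in $t$ for large $t$ \cite{CHT,K}, whereas for the symbolic powers $I^{(t)}$ the general theory gives only quasi-linearity \cite{HHT}. Minh and Trung \cite{MTr} asked whether $\reg(I^{(t)})$ is eventually linear, and proposed starting with Cohen--Macaulay symbolic powers. A squarefree ideal has all its symbolic powers Cohen--Macaulay exactly when it is the Stanley--Reisner ideal of a matroid $M$ \cite{MT,V}. For these ideals they proved that
\begin{equation}\label{matroid}
\reg(I^{(t)})=c(M)(t-1)+r(\core(M))+1\quad\text{for all }t\geqslant1.
\end{equation}
Here $c(M)$ is the largest size of a circuit, and $r(\core(M))$ is the rank of $M$ after its coloops are deleted.

Without any hypothesis the answer is negative. Dung, Hien, Nguyen and Trung \cite{DHNT} showed that $\reg(I^{(t)})/t$ tends to the largest coordinate sum $\delta(I)$ of a vertex of the symbolic polyhedron, and found unmixed squarefree ideals of height two for which $\reg(I^{(t)})$ is not eventually linear. Hien and Trung \cite{HT} gave an upper bound of slope $\delta(I)$ for all squarefree ideals. Lyle and Mantero \cite{LM} reproved \eqref{matroid} by polarization, and Mantero and Nguyen \cite{MN} described the generators of the symbolic powers of matroids. Exact formulas have recently been obtained for edge ideals \cite{DM} and for polymatroidal ideals \cite{AN}, the latter with embedded primes included in the definition of symbolic powers. These results leave open the Cohen--Macaulay case for ideals that are not squarefree, as well as its nonpure analogue.

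\medskip
\noindent{\bf Question.} {\it Suppose that the symbolic powers of $I$ are Cohen--Macaulay, or only sequentially Cohen--Macaulay. Is $\reg(I^{(t)})$ eventually linear? Is there a formula extending \eqref{matroid}?}
\medskip

We answer the first part for all monomial ideals, and the second for intersections of powers of minimal primes. Our only hypothesis is
\begin{equation}\tag{$*$}\label{hyp}
S/I^{(t)}\text{ is sequentially Cohen--Macaulay for infinitely many }t.
\end{equation}

Put $P_B=(x_i\mid i\in B)$ for $B\subseteq[n]$, and let $\B$ be the family of those $B$ for which $P_B$ is a minimal prime of $I$. For $B,D\in\B$, we call $D$ a \emph{neighbour of $B$ through $j$} if $D\setminus B=\{j\}$. Suppose that $I=\bigcap_{B\in\B}P_B^{w_B}$ with positive integers $w_B$. Given $i\in B\in\B$ and $j\notin B$, let $d_j$ be the largest of the numbers
$$0,\qquad w_D\quad(i\notin D),\qquad w_D-w_B\quad(i\in D),$$
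where $D$ runs over the neighbours of $B$ through $j$. Set $d(B,i)=w_B+\sum_{j\notin B}d_j$. Let $e(B,i)$ be the number of $j\notin B$ through which $B$ has a neighbour $D$ with $i\in D$ and $w_D-w_B=d_j$.

\medskip
\noindent{\bf Theorem \ref{formula}.} {\it If $I=\bigcap_{B\in\B}P_B^{w_B}$ satisfies \eqref{hyp}, then
$$\reg(I^{(t)})=\max_{i\in B\in\B}\{d(B,i)\,t+e(B,i)\}\quad\text{for all }t\geqslant1.$$}

For a matroid this is \eqref{matroid}. The theorem also covers every valuated matroid, some weighted complexes that are not matroids, and some nonpure complexes. In this generality the regularity is convex in $t$ but need not be linear from the start (Example \ref{late}).

For an arbitrary monomial ideal we define in Section 2 an integer $c(I)$, the \emph{circumference} of $I$. It is read off from the pure powers in the primary components, and it equals $c(M)$ for a matroid.

\medskip
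\noindent{\bf Theorem \ref{linear}.} {\it If a monomial ideal $I$ satisfies \eqref{hyp}, then there is an integer $e\geqslant0$ such that $\reg(I^{(t)})=c(I)\,t+e$ for all $t\gg0$.}
\medskip

In the Cohen--Macaulay case we also obtain the sharp bound $e\leqslant(c(I)-1)(h-1)$, where $h$ is the height of $I$ (Theorem \ref{bound}). We do not determine $e$ in general; that problem includes the ordinary powers of all Artinian monomial ideals.

Under \eqref{hyp} the symbolic polyhedron can still have fractional vertices. The key to Theorem \ref{linear} is that the vertices of largest coordinate sum are integral and of a very special form (Theorem \ref{vertices}). One step of its proof extends Varbaro's observation \cite{V} that a basic cover of a matroid is determined by its values on one facet.

Section 2 collects the facts needed on symbolic polyhedra and degree complexes. Section 3 proves Theorem \ref{vertices}. Section 4 contains the results on regularity, followed by examples.

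\section{Preliminaries}

For $p\in\RR^n$ and $A\subseteq[n]$ we write $p(A)=\sum_{i\in A}p_i$ and $|p|=p([n])$. The unit vectors are $\e_i$, and $\chi_A=\sum_{i\in A}\e_i$. Vectors are compared coordinatewise, and $\RR_+$ denotes the nonnegative reals. We abbreviate $(B\setminus\{i\})\cup\{j\}$ to $B-i+j$, and use $B+j$ and $B-i$ similarly. The graded maximal ideal of $S$ is $\m$.

\subsection{Symbolic powers and the symbolic polyhedron}

Let $Q_B$ be the $P_B$-primary component of $I$, for $B\in\B$. Symbolic powers are taken with respect to the minimal primes, so that
$$I^{(t)}=\bigcap_{B\in\B}Q_B^t .$$
No member of $\B$ contains another. In particular, a neighbour of $B$ has at most $|B|$ elements.

For $j\in B$, let $w_{B,j}$ be the least $k$ with $x_j^k\in Q_B$. A \emph{circuit} is a minimal set $C\subseteq[n]$ meeting every member of $\B$, that is, the support of a minimal generator of $\sqrt I$. Put
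$$u_C=\sum_{j\in C}\max\{w_{B,j}\mid B\in\B,\ B\cap C=\{j\}\}\,\e_j,\qquad c(I)=\max_C|u_C| .$$

The Newton polyhedron of $Q_B$ is $\{p\in\RR^n_+\mid g_B(p)\geqslant1\}$, where $g_B$ is the minimum of finitely many rational linear forms in the coordinates $p_j$, $j\in B$. Since $Q_B$ contains a power of each $x_j$ with $j\in B$, all coefficients of these forms are positive. Thus $g_B$ is strictly increasing in each of these coordinates, and $g_B(\e_j)=1/w_{B,j}$. We say that $B$ is \emph{violated} at $p\in\RR^n_+$ if $g_B(p)<1$, and \emph{tight} at $p$ if $g_B(p)=1$. Let $\V(p)$ be the family of sets violated at $p$.

The \emph{symbolic polyhedron} (see \cite{CEHH,DHNT}) is $\P=\{p\in\RR^n_+\mid\V(p)=\emptyset\}$. Let $\Sigma$ be the set of its minimal points. A point $p\in\P$ is minimal if and only if each $j\in\supp p$ lies in a set that is tight at $p$. So $\Sigma$ is a union of faces of $\P$. It contains the vertices of $\P$ and lies in their convex hull. Hence $\delta(I)=\max\{|p|\mid p\in\Sigma\}$.

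\begin{lem}\label{member}
Let $\gamma$ be the sum of the exponent vectors of the minimal generators of all the $Q_B$. Let $B\in\B$, $p\in\RR^n_+$ and $a\in\NN^n$.
\begin{enumerate}
\item[(i)] If $x^a\in Q_B^t$, then $g_B(a)\geqslant t$.
\item[(ii)] If $g_B(p)\geqslant1$ and $a\geqslant tp+\gamma$, then $x^a\in Q_B^t$.
\item[(iii)] If $g_B(p)\geqslant1$ and $p$ is rational, then $x^{tp}\in Q_B^t$ for all sufficiently divisible $t$.
\item[(iv)] If $g_B(a)>1$, then $x^{ta}\in Q_B^t$ for all $t\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let the $x^{\gamma_l}$ be the minimal generators of $Q_B$. The inequality $g_B(p)\geqslant\theta$ means that $p\geqslant\sum y_l\gamma_l$ for some $y_l\geqslant0$ with $\sum y_l=\theta$. This gives (i). For (ii), round the $ty_l$ up; for (iii), choose the $y_l$ rational and clear denominators; for (iv), take $p=a$ and $\theta>1$ and round the $ty_l$ down.
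\end{proof}

\begin{lem}\label{lower}
We have $\delta(I)\geqslant c(I)$, and $\reg(I^{(t)})\geqslant c(I)t$ for all $t\geqslant1$.
\end{lem}
\begin{proof}
Let $C$ be a circuit. Every point of $\P$ supported in $C$ is at least $u_C$. A high power of $\prod_{j\in C}x_j$ lies in $I^{(t)}$, so some minimal generator $x^a$ of $I^{(t)}$ is supported in $C$. Then $a/t\in\P$, whence $|a|\geqslant t|u_C|$. A point of $\Sigma$ below $a/t$ shows that $\delta(I)\geqslant|u_C|$.
\end{proof}

\subsection{Regularity and degree complexes}

For $\V\subseteq\B$ and $A\subseteq[n]$, let $\Gamma_A(\V)$ be the simplicial complex whose facets are the sets $A\setminus B$ with $B\in\V$ and $B\subseteq A$. Put $\V_{\leqslant m}=\{B\in\V\mid|B|\leqslant m\}$. Homology is reduced, with coefficients in $K$. The void complex has no homology, and $\h_{-1}(\{\emptyset\})=K$. We use Takayama's formula \cite[Theorem 1]{Ta} in the following form (see \cite[Section 1]{MT}).

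\begin{lem}\label{takayama}
Let $J=\bigcap_{B\in\B'}Q_B^t$ with $\B'\subseteq\B$. Let $a\in\NN^n$ and $\V=\{B\in\B'\mid x^a\notin Q_B^t\}$. If $\alpha\in\ZZ^n$ agrees with $a$ on $A$ and is negative outside $A$, then
$$\dim_KH^{q+1+n-|A|}_\m(S/J)_\alpha=\dim_K\h_q(\Gamma_A(\V)).$$
\end{lem}

Recall that $\reg(J)=1+\max\{i+|\alpha|\mid H^i_\m(S/J)_\alpha\neq0\}$. Taking the negative coordinates of $\alpha$ to be $-1$, we get
\begin{equation}\label{reg}
\reg(J)=\max\{a(A)+q+2\mid \h_q(\Gamma_A(\V))\ne0\},
\end{equation}
where the maximum is over all $A$, $a$ and $q$, and $\V$ depends on $a$ as in the lemma.

A module is \emph{sequentially Cohen--Macaulay} if it has a finite filtration whose successive quotients are Cohen--Macaulay of increasing dimensions. Such a filtration must be the dimension filtration \cite{Sc}. For $S/I^{(t)}$ this consists of the submodules $J_m/I^{(t)}$, where $J_m=\bigcap_{|B|\leqslant m}Q_B^t$. By the depth lemma, $S/I^{(t)}$ is therefore sequentially Cohen--Macaulay if and only if
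\begin{equation}\label{depth}
\depth S/J_m\geqslant n-m\quad\text{whenever }J_m\neq S.
\end{equation}

The next lemma is our only use of \eqref{hyp}. It is a version for real exponents of the known fact that the sequentially Cohen--Macaulay property passes from a monomial ideal $J$ to the radicals $\sqrt{J:x^a}$; see for instance \cite[Lemma 4.1]{SCM}.

\begin{lem}\label{vanish}
Assume \eqref{hyp}. For all $p\in\RR^n_+$, $A\subseteq[n]$ and $m\geqslant0$,
$$\h_q(\Gamma_A(\V(p)_{\leqslant m}))=0\quad\text{for }q<|A|-m-1.$$
\end{lem}
\begin{proof}
Let $a=\lceil tp\rceil+\gamma$, the ceiling being taken coordinatewise. Then $a/t\to p$ as $t\to\infty$. By Lemma \ref{member}(i) and (ii), we have $\V(p)=\{B\mid x^a\notin Q_B^t\}$ for all large $t$. Choose such a $t$ for which \eqref{depth} holds, and apply Lemma \ref{takayama} to $J_m$.
\end{proof}

\section{The symbolic polyhedron and the circumference}

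In this section $I$ satisfies \eqref{hyp}. We start with an exchange property, which is a form of connectedness in codimension one.

\begin{lem}\label{exchange}
Let $B$ be violated or tight at $p$, let $D\ne B$ be violated at $p$, and put $m=\max\{|B|,|D|\}$. Then there is $E\in\V(p)$ with
$$E\ne B,\qquad E\subseteq B\cup D,\qquad|E|\leqslant m,\qquad|B\cup E|\leqslant m+1.$$
In particular, if $|D|\leqslant|B|$, then some neighbour of $B$ through an element of $D$ is violated at $p$.
\end{lem}
\begin{proof}
Suppose that $B$ is tight, and put $p'=(1-\eta)(p+\varepsilon\chi_{[n]\setminus B})$ with $0<\eta\ll\varepsilon\ll1$. Every other member of $\B$ has an element outside $B$, so $\V(p')=\V(p)\cup\{B\}$. We may thus assume that $B$ is violated.

Among the $E\in\V(p)$ satisfying the first three conditions, choose one with $A=B\cup E$ minimal. Suppose that $|A|\geqslant m+2$. Then $\Gamma_A(\V(p)_{\leqslant m})$ is connected by Lemma \ref{vanish}. Its facets $A\setminus B$ and $A\setminus E$ are nonempty and disjoint, so some facet $A\setminus E'$ with $E'\neq B$ meets $A\setminus B$. Then $B\cup E'\subsetneq A$, contrary to the choice of $E$.
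\end{proof}

\begin{lem}\label{attach}
Let $v\in\Sigma$, let $B$ be tight at $v$, and let $j\in\supp v\setminus B$. Then there is a set $D\ni j$, tight at $v$, such that either $D\setminus B=\{j\}$, or $|D|>|B|$ and $|B\setminus D|=1$.
\end{lem}
\begin{proof}
Let $p=v-\varepsilon\e_j$ with $\varepsilon>0$ small. Then $B$ is tight at $p$, and $\V(p)$ is the nonempty family of sets that contain $j$ and are tight at $v$. Apply Lemma \ref{exchange} to $B$ and a member $D_0$ of $\V(p)$ of smallest size, and let $D$ be the resulting set. If $|D_0|\leqslant|B|$, the first alternative holds. Otherwise $|D|=|D_0|>|B|$ and $|B\cup D|\leqslant|D|+1$, which is the second.
\end{proof}

The following maximum principle is the main step.

\begin{prop}\label{maximum}
Let $\lambda\in\RR^n$ have positive coordinates, and suppose that $p\mapsto\lambda\cdot p$ attains its maximum on $\Sigma$ at a single point $v$. Then every set that is tight at $v$ meets $\supp v$ in exactly one element.
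\end{prop}
\begin{proof}
Put $C=\supp v$. Every member of $\B$ meets $C$. Choose $B$ tight at $v$ with $(|B\cap C|,|B|)$ lexicographically largest, and suppose that $k=|B\cap C|\geqslant2$.

Let $j\in C\setminus B$. The second alternative in Lemma \ref{attach} would give a tight set $D$ with $|D\cap C|\geqslant k$ and $|D|>|B|$. Therefore
\begin{equation}\label{nb}
\text{through each $j\in C\setminus B$, the set $B$ has a neighbour tight at $v$.}
\end{equation}

Let $A=B\cup C$ and $\B_A=\{D\in\B\mid D\subseteq A\}$. We view $\RR^C$ as a coordinate subspace of $\RR^n$. Put
$$\P'=\{p\in\RR^C_+\mid g_D(p)\geqslant1\text{ for all }D\in\B_A\},$$
and let $\Sigma'$ be the set of minimal points of $\P'$. It is a union of faces of $\P'$, and $v\in\Sigma'$ by \eqref{nb}. We compute the local homology of $\Sigma'$ at $v$ in two ways.

\smallskip
\textbf{Claim 1:} $\lambda\cdot p<\lambda\cdot v$ for all $p\in\Sigma'\setminus\{v\}$.
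\smallskip

Giving large values to the coordinates of $p$ outside $A$ produces a point of $\P$. Choose $\tilde p\in\Sigma$ below this point. The restriction of $\tilde p$ to $A$ is at most $p$ and lies in $\P'$, so it equals $p$. Hence $\tilde p\ne v$ and $\lambda\cdot p\leqslant\lambda\cdot\tilde p<\lambda\cdot v$.

\smallskip
\textbf{Claim 2:} Near $v$, the polyhedral complex $\Sigma'$ has dimension at most $k-1$, and it contains a piecewise linear $(k-1)$-ball with $v$ in its interior.
\smallskip

Let $D\in\B_A$ be tight at $v$, and let $j\in C\setminus D$. For $p\in\RR^C_+$, let $\psi^D_j(p)$ be the least nonnegative value that can be given to the $j$-th coordinate of $p$ so that no neighbour of $D$ through $j$ is violated. These neighbours belong to $\B_A$. The function $\psi^D_j$ is a maximum of finitely many affine functions of the coordinates in $D\cap C$. Put
$$Y_D=\{p\in\RR^C_+\mid g_D(p)=1,\ p_j=\psi^D_j(p)\text{ for all }j\in C\setminus D\}.$$
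This is the graph of a piecewise linear map over the hypersurface $g_D=1$ in $\RR_+^{D\cap C}$. So it is a piecewise linear ball of dimension $|D\cap C|-1\leqslant k-1$.

Let $U$ be a neighbourhood of $v$ in $\RR^C$ on which all coordinates are positive and $g_D>1$ for every $D$ that is not tight at $v$.

Let $p\in\Sigma'\cap U$. Choose $D\in\B_A$ tight at $p$ with $|D|$ largest. We show that $p\in Y_D$. Otherwise $p_j>\psi^D_j(p)$ for some $j\in C\setminus D$. Let $p'=p-\varepsilon\e_j$ with $\varepsilon>0$ small. As $p$ is minimal, some $D'\in\B_A$ is violated at $p'$. This $D'$ is tight at $p$, so $|D'|\leqslant|D|$. Since $D$ is tight at $p'$, Lemma \ref{exchange} gives a neighbour $E\in\B_A$ of $D$ that is violated at $p'$. It is not violated at $p$, so it contains $j$ and is a neighbour through $j$. This contradicts $p'_j\geqslant\psi^D_j(p')$. Thus $\Sigma'\cap U$ is covered by the sets $Y_D$, which proves the bound on the dimension.

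Now let $p\in Y_B\cap U$, and suppose that some $D\in\B_A$ is violated at $p$. Then $D$ is tight at $v$, so
$$|D|=|D\cap C|+|D\setminus C|\leqslant k+|B\setminus C|=|B|.$$
By Lemma \ref{exchange}, a neighbour of $B$ through an element of $A\setminus B=C\setminus B$ is violated at $p$, contrary to the definition of $Y_B$. Hence $p\in\P'$. Each $j\in C$ lies in a member of $\B_A$ that is tight at $p$: either $j\in B$, or $p_j=\psi^B_j(p)>0$. So $Y_B\cap U\subseteq\Sigma'$. Finally, $v\in Y_B$ by \eqref{nb}, and $v$ is interior to this $(k-1)$-ball because its coordinates in $B\cap C$ are positive. This proves Claim 2.

\smallskip
By Claim 2, the link of $v$ in a suitable triangulation of $\Sigma'$ has dimension $k-2$ and contains a $(k-2)$-sphere. Therefore $\Sigma'\neq\{v\}$ and
$$H_{k-1}(\Sigma',\Sigma'\setminus\{v\})\neq0.$$

On the other hand, for $j\in C$ let $r_j:\P'\to\P'$ lower the $j$-th coordinate as far as possible. This map is continuous, as the new coordinate is a maximum of affine functions. A coordinate that cannot be lowered keeps this property when other coordinates are lowered. So the composite $r$ of all the $r_j$ is a retraction of $\P'$ onto $\Sigma'$ with $r(p)\leqslant p$. By Claim 1, it also retracts the convex set $\{p\in\P'\mid\lambda\cdot p<\lambda\cdot v\}$ onto $\Sigma'\setminus\{v\}$. Hence $\Sigma'$ and $\Sigma'\setminus\{v\}$ are both contractible, and their relative homology vanishes. This contradiction shows that $k=1$.
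\end{proof}

\begin{thm}\label{vertices}
Assume \eqref{hyp}. Then $\delta(I)=c(I)$. Every vertex $v$ of $\P$ with $|v|=\delta(I)$ equals $u_C$ for a circuit $C$, and $x^{tv}\in I^{(t)}$ for all $t\gg0$.
\end{thm}
\begin{proof}
Choose $\mu\in\RR^n$ such that $v$ is the only point of $\P$ minimizing $\mu\cdot p$. For small $\varepsilon>0$, the vector $\lambda=\chi_{[n]}-\varepsilon\mu$ is positive, and $\lambda\cdot v>\lambda\cdot v'$ for every other vertex $v'$. So Proposition \ref{maximum} applies to $v$.

Put $C=\supp v$. Each $j\in C$ lies in a tight set $B$, and then $B\cap C=\{j\}$ and $v_j=w_{B,j}$. Moreover $v_j\geqslant w_{D,j}$ for every $D\in\B$ with $D\cap C=\{j\}$. Hence $C$ is a circuit and $v=u_C$. With Lemma \ref{lower}, this gives $\delta(I)=c(I)$.

If $B$ is tight at $v$ and $B\cap C=\{j\}$, then $x_j^{v_j}\in Q_B$, so $x^{tv}\in Q_B^t$ for all $t$. If $B$ is not tight, the same holds for $t\gg0$ by Lemma \ref{member}(iv).
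\end{proof}

\section{The regularity of symbolic powers}

We first treat arbitrary monomial ideals. The passage to Koszul homology of the Rees algebra follows \cite{CHT,K}. Theorem \ref{vertices} is what rules out periodic behaviour.

\begin{thm}\label{linear}
If a monomial ideal $I$ satisfies \eqref{hyp}, then there is an integer $e\geqslant0$ such that $\reg(I^{(t)})=c(I)\,t+e$ for all $t\gg0$.
\end{thm}
\begin{proof}
Put $c=c(I)$. The algebra $R=\bigoplus_{t\geqslant0}I^{(t)}T^t$ is finitely generated over $S$ \cite[Theorem 3.2]{HHT}. Hence each Koszul homology module
$$H_i(x_1,\ldots,x_n;R)=\bigoplus_{t\geqslant 0}\Tor_i^S(K,I^{(t)})$$
is a finitely generated $\ZZ^n\times\ZZ$-graded module over $R/\m R$. It has a finite graded filtration whose quotients are shifts of rings $R/\p$, where $\p\supseteq\m R$ is a prime ideal spanned by monomials. For such a $\p$, let $\Lambda_\p$ be the finitely generated monoid of all $(a,t)$ with $x^aT^t\in R\setminus\p$. Put
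$$f_\p(t)=\max\{|a|\mid(a,t)\in\Lambda_\p\},$$
with $\max\emptyset=-\infty$. Then $\reg(I^{(t)})$ is the maximum of finitely many functions $f_\p(t-s)+b$ with $s,b\in\ZZ$. Since $\reg(I^{(t)})\geqslant ct$ by Lemma \ref{lower}, it suffices to prove that for each $\p$, either $f_\p(t)=ct$ for all $t\gg0$, or there is $c'<c$ with $f_\p(t)\leqslant c't$ for all $t$.

Let $(a,t)\in\Lambda_\p$ be nonzero. Then $t>0$, and $p=a/t$ lies in $\P$. If $p-\varepsilon\e_j\in\P$ for some $j$ and some rational $\varepsilon>0$, then Lemma \ref{member}(iii) puts a power of $x^aT^t$ in $\m R\subseteq\p$, which is impossible. So $p\in\Sigma$, and $|a|\leqslant ct$ by Theorem \ref{vertices}. If this inequality is strict for every nonzero generator of $\Lambda_\p$, the second alternative holds.

Otherwise we may choose $(a,t)$ with $|p|=c$. Write $p=\sum\theta_lv_l$ as a convex combination of vertices of $\P$ with positive rational coefficients. All the $v_l$ have $|v_l|=c$. For sufficiently divisible $N$,
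$$(x^aT^t)^{N/t}=\prod_lx^{N\theta_lv_l}T^{N\theta_l},$$
and every factor lies in $R$, hence in $R\setminus\p$. By Theorem \ref{vertices}, $x^{sv_1}T^s\in R$ for all $s\gg0$. This monomial has a power in common with the first factor, so it is not in $\p$. Thus $f_\p(s)=cs$ for all $s\gg0$.
\end{proof}

\begin{rem}
If $\dim S/I\leqslant1$, every $S/I^{(t)}$ is Cohen--Macaulay, so Theorem \ref{linear} holds unconditionally. In general \eqref{hyp} cannot be omitted, even for unmixed squarefree ideals of height two, by the examples in \cite{DHNT}.
\end{rem}

In the Cohen--Macaulay case the constant can be bounded, and a single power is enough for this. The double counting below is modelled on the estimates for the largest eigenvalue of a simplicial Laplacian; compare \cite{DR}.

\begin{thm}\label{bound}
Let $I$ be a monomial ideal of height $h$, and put $c=c(I)$. For every $t$ such that $S/I^{(t)}$ is Cohen--Macaulay,
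$$ct\leqslant\reg(I^{(t)})\leqslant ct+(c-1)(h-1).$$
\end{thm}
\begin{proof}
The lower bound is Lemma \ref{lower}. Choose $A,a,q$ attaining the maximum in \eqref{reg}. All members of $\B$ have $h$ elements, and $q=|A|-h-1$. With $b=a+\chi_A$ we get $\reg(I^{(t)})=b(A)-h+1$. So we must show that $b(A)\leqslant c(t+h-1)$.

Take a nonzero $q$-cycle of $\Gamma_A(\V)$, and let $\Z$ be the family of those $B$ for which $A\setminus B$ occurs in it. For $B\in\Z$, the monomial $x^a$ is not in $(x_j^{w_{B,j}}\mid j\in B)^t$. Hence $\sum_{j\in B}\lfloor a_j/w_{B,j}\rfloor\leqslant t-1$, and so
\begin{equation}\label{row}
\sum_{j\in B}b_j/w_{B,j}\leqslant t+h-1.
\end{equation}

For $Z\subseteq A$ with $|Z|=h-1$, put $N(Z)=\{j\mid Z+j\in\Z\}$. The set $Z$ contains no member of $\B$, so it is disjoint from some circuit $C$. For $j\in N(Z)$ we have $(Z+j)\cap C=\{j\}$. Thus $\sum_{j\in N(Z)}w_{Z+j,j}\leqslant|u_C|\leqslant c$, and the Cauchy--Schwarz inequality gives
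\begin{equation}\label{cs}
b(N(Z))^2\leqslant c\sum_{j\in N(Z)}b_j^2/w_{Z+j,j}.
\end{equation}

Let $B\in\Z$. The sets $N(B-i)$, $i\in B$, cover $A$. Indeed, $i\in N(B-i)$; and for $j\in A\setminus B$, the face $A\setminus(B+j)$ lies in a second facet of the cycle, so $B-i+j\in\Z$ for some $i\in B$. Write $\pi_X=\prod_{j\in X}b_j>0$ for $X\subseteq A$. By \eqref{cs} and \eqref{row},
\begin{align*}
b(A)\sum_{B\in\Z}\pi_B&\leqslant\sum_{B\in\Z}\pi_B\sum_{i\in B}b(N(B-i))=\sum_Z\pi_Z\,b(N(Z))^2\\
&\leqslant c\sum_{B\in\Z}\pi_B\sum_{j\in B}\frac{b_j}{w_{B,j}}\leqslant c(t+h-1)\sum_{B\in\Z}\pi_B .\qedhere
\end{align*}
\end{proof}

The upper bound is attained by $I=(x_1^c,\ldots,x_h^c)$ for every $t$.

We turn to the exact formula. Let $I=\bigcap_{B\in\B}P_B^{w_B}$ satisfy \eqref{hyp}. Fix $t\geqslant1$ and put $W_B=tw_B$, so that $I^{(t)}=\bigcap_BP_B^{W_B}$. Until the end of the proof of Theorem \ref{formula}, the words \emph{violated} and \emph{tight} and the notation $\V(p)$ refer to the weights $W_B$. Thus $B$ is violated at $p$ when its \emph{slack} $W_B-p(B)$ is positive, and tight when the slack is zero. This change only replaces $p$ by $p/t$, so Lemmas \ref{vanish} and \ref{exchange} remain valid. For $a\in\NN^n$, we have $B\in\V(a)$ if and only if $x^a\notin P_B^{W_B}$.

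\begin{lem}\label{raise}
Let $a\in\NN^n$, let $B$ have slack $s\geqslant1$ at $a$, and let $L\subseteq[n]\setminus B$. Suppose that through each $j\in L$, the set $B$ has a neighbour $D$ such that, at $a$, either
\begin{enumerate}
\item[(i)] $|D|=|B|$ and $D$ has slack at least $s$, or
\item[(ii)] $|D|<|B|$ and $D$ is violated.
\end{enumerate}
Then there is $i\in B$ such that through each $j\in L$, some neighbour of $B$ is violated at $a+(s-1)\e_i$.
\end{lem}
\begin{proof}
A neighbour of type (i) stays violated for every choice of $i$. So we may assume that $L$ is nonempty and that $B$ has no neighbour of type (i) through any $j\in L$. For $j\in L$, choose a neighbour $D_j$ of type (ii) through $j$ with the largest slack, and call this slack $\sigma_j$. Choose $k\in L$ with $|D_k|$ largest, and take $i\in B\setminus D_k$. We show that this $i$ works.

Suppose that, for some $l\in L$, no neighbour of $B$ through $l$ is violated at $a+(s-1)\e_i$. Since $D_k$ is violated there, $l\ne k$. Put
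$$p=a+\sigma_k\e_k,\qquad p'=p+(s-1)\e_i .$$
At $p'$ the set $B$ is violated, and none of its neighbours through $l$ is. Nor is any neighbour through $k$. For those smaller than $B$, this follows from the choice of $\sigma_k$. A neighbour through $k$ of size $|B|$ has slack at most $s-1$ at $a$, and it contains $i$, because $B-i+k$ properly contains $D_k$ and so is not in $\B$.

By Lemma \ref{exchange}, no set $E\subseteq B\cup\{k,l\}$ with $|E|<|B|$ is violated at $p'$. Hence every such set that is violated at $p$ contains $i$.

At $p$ the set $D_k$ is tight and $D_l$ is violated, and $|D_l|\leqslant|D_k|$. Lemma \ref{exchange} gives a neighbour $E\subseteq D_k\cup D_l$ of $D_k$ that is violated at $p$. As $|E|\leqslant|D_k|<|B|$, we have $i\in E$, and so $E\subseteq D_k+i\subseteq B+k$. Thus $E$ is a neighbour of $B$ through $k$, smaller than $B$, whose slack at $a$ exceeds $\sigma_k$. This contradicts the choice of $D_k$.
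\end{proof}

Recall the numbers $d_j$, $d(B,i)$ and $e(B,i)$ from the introduction.

\begin{thm}\label{formula}
If $I=\bigcap_{B\in\B}P_B^{w_B}$ satisfies \eqref{hyp}, then
$$\reg(I^{(t)})=\max_{i\in B\in\B}\{d(B,i)\,t+e(B,i)\}\quad\text{for all }t\geqslant1.$$
\end{thm}
\begin{proof}
For $B\in\B$, $j\notin B$ and $b\in\RR^B_+$, let $\varphi_j(b)$ be the largest of $0$ and the numbers $W_D-b(D\cap B)$, where $D$ runs over the neighbours of $B$ through $j$. Put
$$\Phi_B(b)=W_B+\sum_{j\notin B}\varphi_j(b).$$
This is a convex function of $b$. At $b=(W_B-1)\e_i$, a neighbour $D$ contributes $tw_D$ if $i\notin D$, and $t(w_D-w_B)+1$ if $i\in D$. Hence $\varphi_j(b)=td_j+1$ if $j$ is counted by $e(B,i)$, and $\varphi_j(b)=td_j$ otherwise. So
$$\Phi_B((W_B-1)\e_i)=d(B,i)\,t+e(B,i).$$

\smallskip
\noindent{\it Upper bound.} Choose $A,a,q$ attaining the maximum in \eqref{reg}, and a $q$-cycle $z$ of $\Gamma_A(\V(a))$ that is not a boundary. Put $m=|A|-q-1$. Let $\Z$ be the family of those $B\in\V(a)$ with $B\subseteq A$ and $|B|=m$ for which $A\setminus B$ occurs in $z$. All other faces occurring in $z$ lie in $\Gamma_A(\V(a)_{\leqslant m-1})$. This complex has no homology in degree $q$ by Lemma \ref{vanish}, so $\Z\neq\emptyset$.

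Choose $B\in\Z$ with the smallest slack $s$, and let $j\in A\setminus B$. Since $z$ is a cycle, $A\setminus(B+j)$ lies in a second face $A\setminus E$ of $z$. Here $E\subseteq B+j$, and either $E\in\Z$, or $E$ contains a violated set with fewer than $m$ elements. Thus Lemma \ref{raise} applies with $L=A\setminus B$.

Let $b$ be the restriction to $B$ of the vector $a+(s-1)\e_i$ given by that lemma. Then $a(B)\leqslant b(B)=W_B-1$, and $a_j+1\leqslant\varphi_j(b)$ for all $j\in A\setminus B$. As $q+1=|A\setminus B|$,
$$\reg(I^{(t)})=a(B)+1+\sum_{j\in A\setminus B}(a_j+1)\leqslant\Phi_B(b).$$
On the simplex $\{b\in\RR^B_+\mid b(B)=W_B-1\}$, the convex function $\Phi_B$ attains its maximum at a vertex. This proves the upper bound.

\smallskip
\noindent{\it Lower bound.} Let $i\in B\in\B$, $m=|B|$ and $b=(W_B-1)\e_i$. Put
$$F=\{j\notin B\mid\varphi_j(b)>0\},\qquad A=B\cup F,\qquad a=b+\sum_{j\in F}(\varphi_j(b)-1)\e_j,$$
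and $q=|F|-1$. Then $a(A)+q+2=\Phi_B(b)$. By \eqref{reg}, it suffices to show that $\h_q(\Gamma)\neq0$ for $\Gamma=\Gamma_A(\V(a))$. Since $B$ is violated at $a$, the set $F$ is a facet of $\Gamma$. If $F=\emptyset$, then $\Gamma=\{\emptyset\}$ and we are done.

Assume that $F\ne\emptyset$. Put $p=a+\frac1m\chi_B$ and $\Gamma'=\Gamma_A(\V(p)_{\leqslant m})\subseteq\Gamma$. The set $B$ is tight at $p$, so $F\notin\Gamma'$. Through each $j\in F$, the set $B$ has a neighbour $D_j$ with slack $1$ at $a$. It is still violated at $p$, because $|D_j\cap B|<m$. Hence $F-j\in\Gamma'$ for all $j\in F$.

Lemma \ref{vanish} gives $\h_{q-1}(\Gamma')=0$, so $\partial F=\partial y$ for some $q$-chain $y$ of $\Gamma'$. The cycle $F-y$ of $\Gamma$ involves the facet $F$, and therefore it is not a boundary.
\end{proof}

\begin{cor}\label{index}
In the setting of Theorem \ref{formula}, $\reg(I^{(t)})$ is a convex function of $t$. There is an integer $e$ with $0\leqslant e\leqslant\dim S/I$ such that $\reg(I^{(t)})=c(I)\,t+e$ for all $t\geqslant\max\{1,\dim S/I\}$.
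\end{cor}
\begin{proof}
We have $0\leqslant e(B,i)\leqslant n-|B|\leqslant\dim S/I$. So the lexicographically largest pair $(d(B,i),e(B,i))$ gives the maximum once $t\geqslant\dim S/I$. Its slope is $c(I)$ by Theorem \ref{linear}.
\end{proof}

\begin{cor}\label{squarefree}
Let $\Delta$ be a simplicial complex on $[n]$ whose Stanley--Reisner ideal $I_\Delta\ne0$ satisfies \eqref{hyp}. For a facet $F$ and $i\notin F$, let $c(F,i)$ be the number of $j\in F+i$ with $(F+i)-j\in\Delta$. Let $\rho(F)$ be the number of $j\in F$ such that $F-j$ lies in a facet other than $F$. Then
$$\reg(I_\Delta^{(t)})=\max_{F,\,i}\{c(F,i)(t-1)+\rho(F)+1\}\quad\text{for all }t\geqslant1.$$
\end{cor}
\begin{proof}
All weights are $1$. For $B=[n]\setminus F$ we get $d(B,i)=c(F,i)$ and $d(B,i)+e(B,i)=\rho(F)+1$.
\end{proof}

For a matroid $M$, the number $c(F,i)$ is the size of the fundamental circuit of $i$ with respect to the basis $F$, and $\rho(F)=r(\core(M))$. Every circuit is fundamental for some basis, so we recover \eqref{matroid}. The corollary also applies to nonpure complexes. For instance, adding isolated vertices to a matroid complex of rank at least two preserves \eqref{hyp}, by \eqref{depth}.

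We close with further ideals to which Theorem \ref{formula} applies. Let $\B$ consist of sets of one size. Following Dress and Wenzel \cite{DW}, the weights $w_B$ form a \emph{valuated matroid} if for all $B,D\in\B$ and $i\in B\setminus D$ there is $j\in D\setminus B$ such that $B-i+j$ and $D-j+i$ are in $\B$ and
$$w_B+w_D\leqslant w_{B-i+j}+w_{D-j+i}.$$
Constant weights on the bases of a matroid are the simplest case. The proof below uses the familiar fact that a local maximum of a valuated matroid is global.

\begin{cor}\label{valuated}
If the positive integers $w_B$ form a valuated matroid and $I=\bigcap_BP_B^{w_B}$, then every $S/I^{(t)}$ is Cohen--Macaulay. Hence the formula of Theorem \ref{formula} holds for $I$.
\end{cor}
\begin{proof}
Fix $t$, $a\in\NN^n$ and $A\subseteq[n]$. Let $\eta\in\RR^n_+$ be small and generic, and put $f(B)=tw_B-(a+\eta)(B)$. Then $f$ is injective and satisfies the same exchange inequality as $w$. Moreover $\V=\{B\mid x^a\notin P_B^{tw_B}\}=\{B\mid f(B)>0\}$.

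Suppose that $f(B')>f(B)$. Let $D$ maximize $f$ among the members of $\B$ contained in $B\cup B'$. Exchanging between $B$ and $D$, and using $f(D-j+i)<f(D)$, we find $i\in B$ and $j\in B'\setminus B$ with $f(B-i+j)>f(B)$. So listing the facets $A\setminus B$ of $\Gamma_A(\V)$ by decreasing $f(B)$ gives a shelling. This pure complex therefore has homology only in top degree, and Lemma \ref{takayama} shows that $S/I^{(t)}$ is Cohen--Macaulay.
\end{proof}

\begin{exm}
Let $1,\ldots,n$ be the leaves of a tree with positive integer edge lengths, and let $w_{jk}$ be the distance between $j$ and $k$. By the four-point condition, these weights form a valuated matroid. For $B=\{i,k\}$ and $j\notin B$ we have $w_{ij}-w_{ik}<w_{jk}$, so $d_j=w_{jk}$ and $e(B,i)=0$. Therefore
$$\reg\Big(\bigcap_{j<k}(x_j,x_k)^{tw_{jk}}\Big)=t\,\max_k\sum_{j\ne k}w_{jk}\quad\text{for all }t\geqslant1.$$
\end{exm}

\begin{exm}\label{late}
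Let $l\geqslant3$. In $K[x_1,\ldots,x_l,y_0,\ldots,y_{2l-3}]$ consider
$$I=\bigcap_{j=1}^l\Big((x_j,y_0)^2\cap\bigcap_{k=1}^{2l-3}(x_j,y_k)\Big).$$
The weights form a valuated matroid. The pairs $(d(B,i),e(B,i))$ are $(2l,0)$, $(2l-1,l-1)$ and $(l+1,2l-3)$, so
$$\reg(I^{(t)})=\max\{2lt,\ (2l-1)t+l-1\}.$$
This equals $2lt$ exactly when $t\geqslant l-1$. Since $\dim S/I=3l-4$, the threshold in Corollary \ref{index} has the right order of growth.
\end{exm}

\begin{exm}
Let $I=(x_1,x_2)^2\cap(x_1,x_3)\cap(x_2,x_4)$. Its radical is the ideal of a path with three edges, which is not a matroid. A monomial lying in neither $(x_1,x_3)^t$ nor $(x_2,x_4)^t$ is not in $(x_1,x_2)^{2t}$. So a degree complex containing both end edges contains the middle one, and every $S/I^{(t)}$ is Cohen--Macaulay by Lemma \ref{takayama}. The pairs $(d(B,i),e(B,i))$ are $(3,0)$ and $(2,1)$. Hence $\reg(I^{(t)})=3t$ for all $t\geqslant1$.
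\end{exm}

\begin{thebibliography}{99}

\bibitem{AN} C. Ahmed and M. R. Namiq, \emph{Regularity of symbolic powers of polymatroidal ideals and supermodular prime intersections}, arXiv:2610.38655.

\bibitem{CEHH} S. M. Cooper, R. J. D. Embree, H. T. H\`a and A. H. Hoefel, \emph{Symbolic powers of monomial ideals}, Proc. Edinb. Math. Soc. {\bf 60} (2017), 39--55.

\bibitem{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. {\bf 118} (1999), 243--261.

\bibitem{DW} A. W. M. Dress and W. Wenzel, \emph{Valuated matroids}, Adv. Math. {\bf 93} (1992), 214--250.

\bibitem{DHNT} L. X. Dung, T. T. Hien, H. D. Nguyen and T. N. Trung, \emph{Regularity and Koszul property of symbolic powers of monomial ideals}, Math. Z. {\bf 298} (2021), 1487--1522.

\bibitem{DM} L. A. Dupont Garc\'ia and J. Mart\'inez-Bernal, \emph{Regularity formula for powers of edge ideals}, arXiv:2612.04152.

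\bibitem{DR} A. M. Duval and V. Reiner, \emph{Shifted simplicial complexes are Laplacian integral}, Trans. Amer. Math. Soc. {\bf 354} (2002), 4313--4344.

\bibitem{HHT} J. Herzog, T. Hibi and N. V. Trung, \emph{Symbolic powers of monomial ideals and vertex cover algebras}, Adv. Math. {\bf 210} (2007), 304--322.

\bibitem{HT} T. T. Hien and T. N. Trung, \emph{Regularity of symbolic powers of square-free monomial ideals}, Ark. Mat. {\bf 61} (2023), 99--121.

\bibitem{K} V. Kodiyalam, \emph{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. {\bf 128} (2000), 407--411.

\bibitem{LM} J. Lyle and P. Mantero, \emph{Ordinary and symbolic powers of matroids via polarization}, arXiv:2505.17398.

\bibitem{MN} P. Mantero and V. Nguyen, \emph{The structure of symbolic powers of matroids}, arXiv:2406.13759.

\bibitem{MT} N. C. Minh and N. V. Trung, \emph{Cohen--Macaulayness of monomial ideals and symbolic powers of Stanley--Reisner ideals}, Adv. Math. {\bf 226} (2011), 1285--1306.

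\bibitem{MTr} N. C. Minh and T. N. Trung, \emph{Regularity of symbolic powers and arboricity of matroids}, Forum Math. {\bf 31} (2019), 465--477; arXiv:1702.04491.

\bibitem{Sc} P. Schenzel, \emph{On the dimension filtration and Cohen--Macaulay filtered modules}, Lecture Notes in Pure and Appl. Math. {\bf 206}, Dekker, 1999, 245--264.

\bibitem{Ta} Y. Takayama, \emph{Combinatorial characterizations of generalized Cohen--Macaulay monomial ideals}, Bull. Math. Soc. Sci. Math. Roumanie {\bf 48} (2005), 327--344.

\bibitem{V} M. Varbaro, \emph{Symbolic powers and matroids}, Proc. Amer. Math. Soc. {\bf 139} (2011), 2357--2366.

\bibitem{SCM} \emph{The sequentially Cohen--Macaulay property for powers and symbolic powers of edge ideals}, preprint, arXiv:2612.25750.

\end{thebibliography}

\end{document}
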